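\documentclass[a4paper]{amsart}

\usepackage{amsthm,amssymb,amsmath,bm}

\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dvol}{\operatorname{dvol}}
\newcommand{\fp}{\operatorname{fp}\!\int}
\newcommand{\Cinf}{C^{\infty}(\overline{\Omega})}

\title[Renormalized volume and $Q$-prime curvature]{Renormalized volume and
	scattering $Q$-prime curvature via finite part integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Takeuchi expressed the renormalized volume of a strictly pseudoconvex domain
through the scattering $Q$-prime curvature of its boundary.
We give a short proof of this formula.
The eigenfunctions produced by the Poisson operator have non-integral
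exponents at the boundary, so the finite parts of their integrals vanish.
The formula is the constant term of this identity
as the eigenfunction tends to $1$.
The argument needs neither the Einstein equation
nor a special defining function.
The construction of the eigenfunction also yields Takeuchi's comparison
of the $P$-prime operator and $Q$-prime curvature with their scattering versions.
\end{abstract}

\maketitle

\section{Introduction} \label{section:introduction}

The volume expansion of a Poincar\'e-Einstein manifold
is closely tied to its scattering matrix.
Graham-Zworski~\cite{GZ} established this for the logarithmic term,
and Fefferman-Graham~\cite{FG} and Chang-Qing-Yang~\cite{CQY}
for the constant term.
On strictly pseudoconvex domains,
the logarithmic term was studied by Seshadri~\cite{Seshadri}
and Hislop-Perry-Tang~\cite{HPT}.
Takeuchi~\cite{Takeuchi} then computed the constant term
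by means of a scattering version of the $Q$-prime curvature
of Case-Yang~\cite{CY} and Hirachi~\cite{Hirachi}.
Our purpose is to derive his formula
from one application of the divergence theorem.

We start with the setting.
Let $\Omega$ be a bounded strictly pseudoconvex domain
in a complex manifold of dimension $m = n+1$, with smooth boundary $M$.
Fix a defining function $x$, positive in $\Omega$, and put
$\vartheta = (\sqrt{-1}/2)(\partial - \overline{\partial})x$.
The restriction $\theta$ of $\vartheta$ to $M$ is a contact form,
and functions on $M$ are integrated against $\theta \wedge (d\theta)^{n}$.
Let $g_{+}$ be a Hermitian metric on $\Omega$ with Hermitian form
\begin{equation} \label{eq:metric}
	\omega_{+} = -\sqrt{-1} \partial \overline{\partial} \log x + \Pi,
\end{equation}
where $\Pi$ is smooth on $\overline{\Omega}$ and closed near $M$.
This condition does not depend on the choice of $x$.
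It holds for the approximately Einstein metrics of Fefferman~\cite{Fefferman},
which are the metrics considered in~\cite{Takeuchi}.
Write $\Delta_{+}$ for the non-negative Laplace-Beltrami operator of $2g_{+}$
and $\mathcal{R}(s) = (\Delta_{+} - s(m-s))^{-1}$ for its resolvent on $L^{2}$.
Set
\begin{equation*}
	\tau = m - \Delta_{+} \log x.
\end{equation*}
Then $\tau = \tr_{g_{+}} \Pi$ wherever $g_{+}$ is K\"ahler,
in particular near $M$.

If $s \neq m$ is close to $m$, each $f \in C^{\infty}(M)$
determines exactly one function $u$ with
\begin{equation*}
	\Delta_{+} u = s(m-s) u, \qquad u = x^{m-s} F + x^{s} G, \qquad
	F, G \in \Cinf, \qquad F|_{M} = f;
\end{equation*}
see~\cite{GSB,HPT}.
The \emph{Poisson operator} and the \emph{scattering matrix} are given by
$\mathcal{P}_{\theta}(s) f = u$ and $\mathcal{S}_{\theta}(s) f = G|_{M}$.
They depend on $x$ only through $\theta$,
and $\mathcal{S}_{\theta}(s)$ is formally self-adjoint for real $s$.
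With $c_{m} = (-1)^{m} [2 m! (m-1)!]^{-1}$, the expansions
\begin{align}
	c_{m}^{-1} \mathcal{S}_{\theta}(m+t) f
	&= - t^{-1} P_{\theta} f + \bm{P}'_{\theta} f + O(t), \label{eq:scat_p} \\
	c_{m}^{-1} \mathcal{S}_{\theta}(m+t) 1
	&= Q_{\theta} - \tfrac{1}{2} t \bm{Q}'_{\theta} + O(t^{2}) \label{eq:scat_q}
\end{align}
define the \emph{scattering $P$-prime operator} $\bm{P}'_{\theta}$
and the \emph{scattering $Q$-prime curvature} $\bm{Q}'_{\theta}$
of~\cite{Takeuchi}.
For Fefferman's metrics, $P_{\theta}$ is the critical GJMS operator
and $Q_{\theta}$ is the $Q$-curvature.

Put $\Omega_{\varepsilon} = \{ x > \varepsilon \}$
and $\dvol = \omega_{+}^{m} / m!$.
The \emph{renormalized volume} is the constant $V$ in
\begin{equation*}
	\int_{\Omega_{\varepsilon}} \dvol
	= \sum_{j=1}^{m} b_{j} \varepsilon^{-j} + L \log \varepsilon + V + o(1).
\end{equation*}
For $\phi \in \Cinf$, the integral $\int_{\Omega_{\varepsilon}} \phi \dvol$
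has an expansion of the same type,
and we let $\lambda(\phi)$ be its coefficient of $-\log \varepsilon$.
The main theorem is the following.
Its second half is~\cite[Theorem 1.6]{Takeuchi},
and its first half extends that result to all defining functions.

\begin{thm} \label{thm:volume}
Let $g_{+}$ satisfy~\eqref{eq:metric}.
There are $a, B \in \Cinf$ with $a|_{M} = 0$ such that
\begin{equation} \label{eq:derivative}
	- \left. \frac{d}{ds} \right|_{s=m} \mathcal{P}_{\theta}(s) 1
	= \log x + a + B x^{m} \log x,
\end{equation}
and
\begin{equation} \label{eq:general_volume}
	L = - \frac{2c_{m}}{n!} \int_{M} Q_{\theta}, \qquad
	V = \frac{c_{m}}{n!} \int_{M} \bm{Q}'_{\theta} - \lambda(a).
\end{equation}
If $\tr_{g_{+}} \Pi = O(x^{m})$, then $a = A x^{m}$ with $A \in \Cinf$, and
\begin{equation} \label{eq:volume}
	V = \frac{c_{m}}{n!} \int_{M} \bm{Q}'_{\theta}
	- \frac{1}{n!} \int_{M} A|_{M}.
\end{equation}
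\end{thm}

The same tools give the other three theorems of~\cite{Takeuchi}.
For these, let $g_{+}$ be one of Fefferman's metrics.
When $\Pi = 0$ near $M$, one calls $x$ a \emph{Fefferman defining function}
and $\theta$ \emph{pseudo-Einstein}.
The $P$-prime operator $P'_{\theta}$ and the $Q$-prime curvature $Q'_{\theta}$
are recalled in Definition~\ref{def:prime}.

\begin{thm}[{\cite[Theorems 1.4 and 1.5]{Takeuchi}}] \label{thm:comparison}
(1) Suppose that $\widetilde{f} \in \Cinf$ is pluriharmonic near $M$,
and put $f = \widetilde{f}|_{M}$.
Then $K \widetilde{f} = c_{m}^{-1} x^{-m} \mathcal{R}(m) \Delta_{+} \widetilde{f}$
belongs to $\Cinf$, and
\begin{equation*}
	\bm{P}'_{\theta} f = P'_{\theta} f - (K \widetilde{f})|_{M}.
\end{equation*}
If $g_{+}$ is K\"ahler and all CR pluriharmonic functions
extend pluriharmonically to $\Omega$,
then $P'_{\theta}$ is a restriction of $\bm{P}'_{\theta}$
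and is formally self-adjoint.

(2) Suppose that $x$ is a Fefferman defining function.
Then $D = - c_{m}^{-1} x^{-m} \mathcal{R}(m) \tau$ belongs to $\Cinf$, and
\begin{equation*}
	\bm{Q}'_{\theta} = Q'_{\theta} - 2 D|_{M}.
\end{equation*}
If $\Pi = 0$ on all of $\Omega$, then $\bm{Q}'_{\theta} = Q'_{\theta}$.
\end{thm}

In~\cite{Takeuchi}, the functions $\tau$ and $\tr_{g_{+}} \Pi$ are identified.
They may differ in the interior when $g_{+}$ is not K\"ahler,
and it is $\tau$ that defines $D$ in the proof given there.

\begin{thm}[{\cite[Theorem 1.7]{Takeuchi}}] \label{thm:Kahler}
Let $g_{+}$ be K\"ahler and $x$ a Fefferman defining function.
Then one can take $B = 0$ in~\eqref{eq:derivative}, and
\begin{equation*}
	\int_{M} A|_{M} = \frac{1}{m} \int_{\Omega} \Pi^{m}, \qquad
	\int_{M} \bm{Q}'_{\theta}
	= \int_{M} Q'_{\theta} + \frac{2}{m c_{m}} \int_{\Omega} \Pi^{m}.
\end{equation*}
This recovers the formula of Hirachi-Marugame-Matsumoto~\cite{HMM},
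\begin{equation*}
	V = \frac{c_{m}}{n!} \int_{M} Q'_{\theta} + \frac{1}{m!} \int_{\Omega} \Pi^{m}.
\end{equation*}
\end{thm}

The only earlier proof of~\eqref{eq:volume} known to us is Takeuchi's.
Like the proof of the real analogue~\cite[Theorem 4.1]{CQY}
(see also~\cite[Theorem E]{CMY}),
it begins with Green's formula for the function $v$ in~\eqref{eq:derivative}.
This leaves an unwanted Taylor coefficient of the volume form.
Takeuchi eliminates it by expanding the Dirichlet energy of $v$.
He then evaluates the logarithmic term of that energy
by Green's formula once more,
after characterizing $\bm{Q}'_{\theta}$ through an auxiliary equation
which involves the second derivative of $\mathcal{P}_{\theta}(s)1$
and $(\log x)^{2}$ terms.

We integrate before letting $s$ tend to $m$.
For real $s \neq m$ near $m$, the divergence theorem shows that the finite part
of $\int_{\Omega} \mathcal{P}_{\theta}(s) 1 \dvol$ is zero.
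The pole and the constant term of this identity at $s = m$
are the two formulas in~\eqref{eq:general_volume}.
The energy, the auxiliary equation and the second derivative are not needed,
and only the leading coefficient of the volume form is computed.

The idea comes from automorphic forms:
Casselman~\cite{Casselman}, interpreting the renormalization of
Zagier~\cite{Zagier}, used finite parts and Eisenstein series
to find the area of arithmetic quotients of the upper half plane.
Finite parts are also standard on Poincar\'e-Einstein
manifolds~\cite{Albin,Guillarmou},
where their vanishing on natural divergences is used
in~\cite[Lemma 4.1]{CKLTY}.
Our construction of the eigenfunctions is that of Graham-Zworski~\cite{GZ},
also followed in~\cite{HPT,Takeuchi}; we need it only when no pole occurs.
Beyond the definitions and standard facts recalled above,
the one result we quote is the resolvent theorem
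of Epstein-Melrose-Mendoza~\cite{EMM}, on which those definitions rest.
Marugame~\cite{Marugame} has shown that the total $Q$-curvature vanishes,
and that $P'_{\theta}$ is formally self-adjoint for every pseudo-Einstein $\theta$;
we use neither fact.

Section~\ref{section:background} treats the Laplacian near the boundary
and finite part integrals.
Section~\ref{section:scattering} constructs the eigenfunctions,
and Section~\ref{section:proof} contains the proofs of the three theorems.

\section{Strictly pseudoconvex domains} \label{section:background}

From now on, $O(x^{k})$ stands for an element of $x^{k} \Cinf$,
and $O(x^{\infty})$ for an element of
$x^{\infty} \Cinf = \bigcap_{k} x^{k} \Cinf$.
Gradients, inner products and norms refer to $2g_{+}$
unless a subscript says otherwise.
For small $\delta > 0$, we identify $\{ 0 \leq x \leq \delta \}$
with $[0, \delta] \times M$ so that $x$ is the first coordinate.

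\subsection{Laplacian and volume form}

\begin{lem} \label{lem:metric}
The vector field $x^{-2} \nabla x$
and the coefficients of $x^{-1} \Delta_{+}$ are smooth on $\overline{\Omega}$.
The functions $\tau$ and $\sigma = 1 - |d \log x|^{2}$ are $O(x)$.
Near $M$,
\begin{equation*}
	\dvol = x^{-m-1} \, dx \, \mu_{x}, \qquad
	\mu_{0} = \frac{1}{n!} \theta \wedge (d\theta)^{n},
\end{equation*}
where $\mu_{x}$ is a smooth family of densities on $M$.
\end{lem}

\begin{proof}
With $\gamma = d\vartheta + x \Pi$, we have
$\omega_{+} = x^{-2} \sqrt{-1} \partial x \wedge \overline{\partial} x + x^{-1} \gamma$.
Since $\sqrt{-1} \partial x \wedge \overline{\partial} x = - dx \wedge \vartheta$,
taking the $m$-th power gives the claim on $\dvol$.
In a smooth $(1,0)$-coframe whose first member is $\partial x$,
the matrix of $\omega_{+}$ is
\begin{equation*}
	\begin{pmatrix} x^{-2} & 0 \\ 0 & x^{-1} I_{n} \end{pmatrix}
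	\begin{pmatrix}
		1 + x \gamma_{0 \overline{0}} & x \gamma_{0 \overline{\beta}} \\
		\gamma_{\alpha \overline{0}} & \gamma_{\alpha \overline{\beta}}
	\end{pmatrix}.
\end{equation*}
On $M$ the second factor is block triangular,
with $1$ and the Levi form on the diagonal,
so it has a smooth inverse near $M$.
The inverse of the product is therefore $O(x)$,
its first column is $O(x^{2})$,
and its upper left entry is $|dx|^{2} = x^{2} + O(x^{3})$.
The remaining claims follow, because near $M$ we have
$\Delta_{+} = - \tr_{g_{+}} \sqrt{-1} \partial \overline{\partial}$
and $\tau = \tr_{g_{+}} \Pi$.
\end{proof}

For $\phi \in \Cinf$, put
$E \phi = \tau \phi + 2 \langle d \log x, d\phi \rangle$.
The Leibniz rule gives, for $z \in \mathbb{C}$,
\begin{equation} \label{eq:indicial}
	x^{-z} \Delta_{+} (x^{z} \phi)
	= z(m-z) \phi + \Delta_{+} \phi - z E \phi + z^{2} \sigma \phi.
\end{equation}
The last three terms are $O(x)$ by Lemma~\ref{lem:metric}.

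\begin{lem} \label{lem:log}
Let $p, q, r \in \Cinf$ satisfy $p|_{M} = 0$ and
$\Delta_{+} (p + q x^{m} \log x) = r x^{m}$.
Then $p = O(x^{m})$, and $r = -mq$ on $M$.
\end{lem}

\begin{proof}
The derivative of~\eqref{eq:indicial} at $z = m$ shows that
$\Delta_{+} (q x^{m} \log x) = - m q x^{m} + o(x^{m})$.
Hence $\Delta_{+} p = (r + mq) x^{m} + o(x^{m})$.
Using~\eqref{eq:indicial} with $z = 1, \dots, m-1$ in turn,
we get $p = O(x^{m})$.
The case $z = m$ then gives $\Delta_{+} p = O(x^{m+1})$,
so $r + mq$ vanishes on $M$.
\end{proof}

\subsection{Finite part integrals}

Suppose that, as $\varepsilon \to +0$,
the integral $\int_{\Omega_{\varepsilon}} u \dvol$ equals, up to $o(1)$,
a finite linear combination of $1$, $\log \varepsilon$
and negative real powers of $\varepsilon$.
The coefficient of $1$ is called the \emph{finite part} and is written $\fp u$.
It is linear in $u$.
In this notation, $V = \fp 1$ and $L = - \lambda(1)$.

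\begin{lem} \label{lem:finite_part}
Let $\phi \in \Cinf$.
\begin{enumerate}
	\item If $z \in \mathbb{R} \setminus \mathbb{Z}$,
		then $\fp \Delta_{+} (x^{z} \phi) = 0$.
	\item The functional $\lambda$ is continuous,
		and $\lambda(x^{m} \phi) = (n!)^{-1} \int_{M} \phi|_{M}$.
	\item If $\phi_{t} \to \phi$ in $\Cinf$
		as the real number $t \neq 0$ tends to $0$, then
		\begin{equation*}
			\fp x^{\pm t} \phi_{t}
			= \pm \frac{\lambda(\phi_{t})}{t} + \fp \phi + o(1).
		\end{equation*}
\end{enumerate}
\end{lem}

\begin{proof}
For every real $z$, the divergence theorem gives
\begin{equation} \label{eq:flux}
	\int_{\Omega_{\varepsilon}} \Delta_{+} (x^{z} \phi) \dvol
	= \varepsilon^{z-m} \int_{M}
	\bigl( z \phi |d \log x|^{2} + \langle d \log x, d\phi \rangle \bigr)
	\big|_{x = \varepsilon} \, \mu_{\varepsilon}.
\end{equation}
The integral on the right is smooth in $\varepsilon \in [0, \delta]$.
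If $z$ is not an integer, only non-integral powers of $\varepsilon$ occur
in the expansion of~\eqref{eq:flux}, which proves (1).

By Taylor's theorem,
\begin{equation*}
	\int_{M} \phi|_{x = y} \, \mu_{y}
	= \sum_{j=0}^{m} \lambda_{j}(\phi) y^{j} + y^{m+1} R_{\phi}(y),
\end{equation*}
where $\lambda_{j}(\phi)$ and $R_{\phi} \in C^{0}[0, \delta]$
depend linearly and continuously on $\phi$.
Integrating against $y^{t-m-1} dy$ over $[\varepsilon, \delta]$,
we obtain, for $0 < |t| < 1$,
\begin{equation*}
	\fp x^{t} \phi
	= \int_{\Omega_{\delta}} x^{t} \phi \dvol
	+ \sum_{j=0}^{m} \frac{\delta^{t+j-m}}{t+j-m} \lambda_{j}(\phi)
	+ \int_{0}^{\delta} y^{t} R_{\phi}(y) \, dy.
\end{equation*}
For $t = 0$, the term $j = m$ integrates to
$\lambda_{m}(\phi) (\log \delta - \log \varepsilon)$.
Thus $\lambda = \lambda_{m}$, which gives (2),
and the formula above holds at $t = 0$
with $\log \delta$ in place of $\delta^{t}/t$.
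Now (3) follows from $\delta^{t}/t = 1/t + \log \delta + o(1)$.
\end{proof}

\section{Scattering theory on strictly pseudoconvex domains}
\label{section:scattering}

\subsection{Resolvent}

Let $X$ be $\overline{\Omega}$ with $\sqrt{x}$ adjoined to its smooth structure.
Then $2g_{+}$ is an asymptotically complex hyperbolic metric on $X$,
and the following theorem applies; see also~\cite{GSB,HPT}.

\begin{thm}[Epstein-Melrose-Mendoza~\cite{EMM}] \label{thm:resolvent}
The spectrum of $\Delta_{+}$ does not contain $0$.
For $s$ near $m$, the operators $x^{-s} \mathcal{R}(s)$ form a holomorphic family
of continuous maps from $x^{\infty} \Cinf$ to $C^{\infty}(X)$.
\end{thm}

Here $C^{\infty}(X)$ may be replaced by its closed subspace $\Cinf$.
Indeed, for $h = O(x^{\infty})$, write
$\mathcal{R}(s) h = x^{s} \phi + x^{s+1/2} \psi$ with $\phi, \psi \in \Cinf$.
By~\eqref{eq:indicial}, the operator $\Delta_{+} - s(m-s)$
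preserves each space $x^{z} \Cinf$,
so it maps $x^{s+1/2} \psi$ to $O(x^{\infty})$.
Since $z(m-z) \neq s(m-s)$ for $z = s + 1/2, s + 3/2, \dots$,
the same formula forces $\psi = O(x^{\infty})$.

\subsection{Holomorphic families of solutions}

Put $s = m + t$. By~\eqref{eq:indicial}, the operator
$\Box_{t} = x^{t} \circ (\Delta_{+} + t(m+t)) \circ x^{-t}$ satisfies
\begin{gather}
	\Box_{t} \phi = \Delta_{+} \phi + t E \phi + t^{2} \sigma \phi,
	\label{eq:box} \\
	\Box_{t} (x^{j} \phi) = j (m + 2t - j) x^{j} \phi + O(x^{j+1}).
	\label{eq:recursion}
\end{gather}

\begin{prop} \label{prop:family}
Let $\kappa \in C_{c}^{\infty}(\Omega)$,
and let $e_{t}$ be a polynomial in $t$ with coefficients in $x \Cinf$.
There are $F_{t}, G_{t} \in \Cinf$, holomorphic near $t = 0$,
such that $F_{t}|_{M} = 0$ and
\begin{equation} \label{eq:family}
	\Box_{t} (F_{t} + x^{m+2t} G_{t}) = - \kappa - t e_{t}, \qquad
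	F_{0} + x^{m} G_{0} = - \mathcal{R}(m) \kappa.
\end{equation}
If, in addition, $\Delta_{+} (p + q x^{m} \log x) = e_{0} + O(x^{\infty})$
for some $p, q \in \Cinf$ with $p|_{M} = 0$, then
\begin{equation} \label{eq:boundary_value}
	G_{0} = - \tfrac{1}{2} q - x^{-m} \mathcal{R}(m) \kappa \qquad \text{on } M.
\end{equation}
\end{prop}

\begin{proof}
For $|t| < 1/2$ and $j \geq 1$, the factor $j(m + 2t - j)$
in~\eqref{eq:recursion} is non-zero unless $j = m$.
So an error of order $x^{j}$, $j \neq m$, can be removed
by a correction of the same order that is holomorphic in $t$.
Doing this for $j = 1, \dots, m-1$, we find holomorphic families
$H_{t} = O(x)$ and $r_{t} \in \Cinf$ with
$\Box_{t} H_{t} + e_{t} = x^{m} r_{t}$.
For $j = m$ the factor is $2mt$, and therefore
\begin{equation*}
	\Box_{t} \Bigl( t H_{t} - \frac{1}{2m} x^{m} r_{t} \Bigr) + t e_{t} = O(x^{m+1}).
\end{equation*}
Continue with $j > m$, and sum the corrections by Borel's lemma,
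using cut-off functions independent of $t$ for $|t| \leq 1/4$.
The result is a holomorphic family
\begin{equation} \label{eq:F}
	F_{t} = t H_{t} - \frac{1}{2m} x^{m} r_{t} + O(x^{m+1})
\end{equation}
with $\Box_{t} F_{t} + t e_{t} = O(x^{\infty})$.
By Theorem~\ref{thm:resolvent},
\begin{equation*}
	G_{t} = - x^{-m-t} \mathcal{R}(m+t)
	\bigl[ x^{-t} (\Box_{t} F_{t} + t e_{t} + \kappa) \bigr]
\end{equation*}
is holomorphic with values in $\Cinf$,
and the first equation in~\eqref{eq:family} holds.
The function $F_{0} + x^{m} G_{0}$ is $O(x^{m})$, hence square-integrable,
and its Laplacian is $-\kappa$.
As $g_{+}$ is complete, this gives the second equation.

Under the additional assumption,
$\Delta_{+} (H_{0} + p + q x^{m} \log x) = x^{m} r_{0} + O(x^{\infty})$.
Lemma~\ref{lem:log} gives $r_{0} = -mq$ on $M$.
Thus $x^{-m} F_{0} = q/2$ on $M$ by~\eqref{eq:F},
and~\eqref{eq:boundary_value} follows from~\eqref{eq:family}.
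\end{proof}

\section{Proof of theorems} \label{section:proof}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
By~\eqref{eq:box}, we have $\Box_{t} 1 = t (\tau + t \sigma)$.
Proposition~\ref{prop:family} with $\kappa = 0$ and $e_{t} = \tau + t \sigma$
therefore gives
\begin{equation*}
	u_{t} := \mathcal{P}_{\theta}(m+t) 1 = x^{-t} (1 + F_{t}) + x^{m+t} G_{t},
	\qquad \mathcal{S}_{\theta}(m+t) 1 = G_{t}|_{M}.
\end{equation*}
The function $w_{t} = F_{t} + x^{m} G_{t}$ vanishes on $M$, and $w_{0} = 0$.
Differentiating $u_{t}$ at $t = 0$, we obtain~\eqref{eq:derivative}
with $a = - (d/dt)|_{t=0} w_{t}$ and $B = -2 G_{0}$.
Note that~\eqref{eq:derivative} determines $a$ and $B$ modulo $O(x^{\infty})$.

Let $t \neq 0$ be real and small.
Since $t(m+t) u_{t} = - \Delta_{+} u_{t}$,
Lemma~\ref{lem:finite_part}~(1) shows that $\fp u_{t} = 0$.
We expand this by parts (3) and (2) of the same lemma and by~\eqref{eq:scat_q}:
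\begin{align*}
	0 &= - \frac{\lambda(1 + F_{t})}{t} + \frac{\lambda(x^{m} G_{t})}{t}
		+ \fp (1 + w_{0}) + o(1) \\
	&= \frac{L + 2 \lambda(x^{m} G_{t}) - \lambda(w_{t})}{t} + V + o(1) \\
	&= \frac{1}{t} \left( L + \frac{2c_{m}}{n!} \int_{M} Q_{\theta} \right)
		+ \left( V - \frac{c_{m}}{n!} \int_{M} \bm{Q}'_{\theta} + \lambda(a) \right)
		+ o(1).
\end{align*}
Both brackets must vanish, and this is~\eqref{eq:general_volume}.

Finally, the derivative of $\Delta_{+} u_{t} = - t(m+t) u_{t}$ at $t = 0$ reads
\begin{equation} \label{eq:a}
	\Delta_{+} (a + B x^{m} \log x) = \tau.
\end{equation}
If $\tr_{g_{+}} \Pi = O(x^{m})$, then $\tau = O(x^{m})$,
and Lemma~\ref{lem:log} gives $a = A x^{m}$.
Hence $\lambda(a) = (n!)^{-1} \int_{M} A|_{M}$, which proves~\eqref{eq:volume}.
\end{proof}

For the other two theorems we need Hirachi's objects~\cite{Hirachi},
which we take in the form adopted in~\cite[Definitions 4.3 and 4.4]{Takeuchi}.

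\begin{defn} \label{def:prime}
For $f$ and $\widetilde{f}$ as in Theorem~\ref{thm:comparison}~(1),
take $F', G' \in \Cinf$ with $F'|_{M} = 0$ and
\begin{equation} \label{eq:def_p}
	\Delta_{+} (\widetilde{f} \log x + F' + G' x^{m} \log x)
	= m \widetilde{f} + O(x^{\infty}).
\end{equation}
Then $P'_{\theta} f = - (2c_{m})^{-1} G'|_{M}$.
For a Fefferman defining function $x$,
take $A', B' \in \Cinf$ with $A'|_{M} = 0$ and
\begin{equation} \label{eq:def_q}
	\Delta_{+} (A' + B' x^{m} \log x) = |d \log x|_{g_{+}}^{2} - 2 + O(x^{\infty}).
\end{equation}
Then $Q'_{\theta} = - (2c_{m})^{-1} B'|_{M}$.
\end{defn}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
The functions $\Delta_{+} \widetilde{f}$ in (1) and $\tau$ in (2)
have compact support.
So $K \widetilde{f}$ and $D$ lie in $\Cinf$,
by Theorem~\ref{thm:resolvent} and the paragraph after it.

(1) Apply Proposition~\ref{prop:family} with
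$\kappa = \Delta_{+} \widetilde{f}$
and $e_{t} = E \widetilde{f} + t \sigma \widetilde{f}$.
Since $\Box_{t} \widetilde{f} = \kappa + t e_{t}$, we have
\begin{equation*}
	\mathcal{P}_{\theta}(m+t) f = x^{-t} (\widetilde{f} + F_{t}) + x^{m+t} G_{t},
\end{equation*}
and so $G_{0}|_{M} = c_{m} \bm{P}'_{\theta} f$ by~\eqref{eq:scat_p}.
The derivative of~\eqref{eq:indicial} at $z = 0$ gives
$\Delta_{+} (\widetilde{f} \log x) = m \widetilde{f} - e_{0}$ near $M$.
By~\eqref{eq:def_p}, we may thus take $(p, q) = (F', G')$
in~\eqref{eq:boundary_value}, which becomes
\begin{equation*}
	c_{m} \bm{P}'_{\theta} f = c_{m} P'_{\theta} f - c_{m} (K \widetilde{f})|_{M}.
\end{equation*}
If $g_{+}$ is K\"ahler and $\widetilde{f}$ is pluriharmonic on $\Omega$,
then $K \widetilde{f} = 0$.
The operator $\bm{P}'_{\theta}$ inherits formal self-adjointness
from $\mathcal{S}_{\theta}(s)$.

(2) Apply Proposition~\ref{prop:family} with $\kappa = \tau$ and $e_{t} = \sigma$.
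Since $\Box_{t} 1 = t (\kappa + t e_{t})$, we have
\begin{equation} \label{eq:flat_family}
	\mathcal{P}_{\theta}(m+t) 1 = x^{-t} + t (x^{-t} F_{t} + x^{m+t} G_{t}),
\end{equation}
and so $G_{0}|_{M} = - c_{m} \bm{Q}'_{\theta} / 2$ by~\eqref{eq:scat_q}.
The right-hand side of~\eqref{eq:def_q} is $-2 \sigma + O(x^{\infty})$.
We may thus take $(p, q) = (-A'/2, -B'/2)$
in~\eqref{eq:boundary_value}, which becomes
\begin{equation*}
	- \tfrac{1}{2} c_{m} \bm{Q}'_{\theta}
	= - \tfrac{1}{2} c_{m} Q'_{\theta} + c_{m} D|_{M}.
\end{equation*}
If $\Pi = 0$, then $g_{+}$ is K\"ahler and $\tau = 0$, so $D = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Kahler}]
Differentiating~\eqref{eq:flat_family} at $t = 0$ and using~\eqref{eq:family},
we see that the function in~\eqref{eq:derivative}
equals $\log x + \mathcal{R}(m) \tau$.
Hence we can take $B = 0$ and $A = - c_{m} D$.
By~\eqref{eq:a} and~\eqref{eq:flux} with $z = m$,
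\begin{equation*}
	m \int_{M} A|_{M} = n! \int_{\Omega} \tau \dvol
	= \int_{\Omega} \Pi \wedge \omega_{+}^{n} = \int_{\Omega} \Pi^{m}.
\end{equation*}
The last step is Stokes' theorem:
$\Pi$ is closed with compact support, and $\omega_{+} - \Pi$ is exact.
Theorem~\ref{thm:comparison}~(2) says that
$\bm{Q}'_{\theta} = Q'_{\theta} + 2 c_{m}^{-1} A|_{M}$.
Integrating this and substituting into~\eqref{eq:volume}
gives the two remaining formulas.
\end{proof}

\begin{rem}
The conformal primitive property in~\cite[Proposition 1.2]{Takeuchi}
can also be obtained by integrating first.
Let $\widehat{\theta} = e^{\Upsilon} \theta$ and $s = m + t$.
By definition,
$\mathcal{S}_{\widehat{\theta}}(s) 1
= e^{-s \Upsilon} \mathcal{S}_{\theta}(s) e^{-t \Upsilon}$,
so formal self-adjointness gives, for small real $t \neq 0$,
\begin{equation*}
	\int_{M} e^{t \Upsilon} (\mathcal{S}_{\widehat{\theta}}(s) 1) \,
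	\widehat{\theta} \wedge (d \widehat{\theta})^{n}
	= \int_{M} e^{-t \Upsilon} (\mathcal{S}_{\theta}(s) 1) \,
	\theta \wedge (d\theta)^{n}.
\end{equation*}
The derivative at $t = 0$ is the property in question:
\begin{equation*}
	\int_{M} (\bm{Q}'_{\widehat{\theta}} - 2 \Upsilon Q_{\widehat{\theta}}) \,
	\widehat{\theta} \wedge (d \widehat{\theta})^{n}
	= \int_{M} (\bm{Q}'_{\theta} + 2 \Upsilon Q_{\theta}) \,
	\theta \wedge (d\theta)^{n}.
\end{equation*}
\end{rem}

\end{document}
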